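\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\op}{\overline p}
\newcommand{\up}{\underline p}

\begin{document}
\title{The boundary Harnack principle and its failure for strongly nonhomogeneous $p,q$-fractional problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

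\begin{abstract}
We study how nonnegative solutions of $(-\Delta)^{s_1}_pu+(-\Delta)^{s_2}_qu=f$ vanish at the boundary of an arbitrary open set, for $1<q\le p<\infty$ and all $s_1,s_2\in(0,1)$. Every such solution lies between two torsion functions whose sources differ by a factor independent of the set and of the scale. Whether two solutions must have a bounded quotient is governed by the sign of $(ps_1-qs_2)(p's_1-q's_2)$. If it is positive, then in every open set all solutions are comparable to the torsion function of one of the two operators. If it is negative, and $s_2<s_1$ or $N>qs_2$, the boundary Harnack principle is false: the rate of decay at a boundary point depends on the size of the data. With one more dimension, this happens in a Lipschitz domain. We also prove the strong comparison principle for all orders and exponents.

\medskip
\noindent\textbf{Key words:} Fractional $(p,q)$-Laplacian, boundary Harnack principle, torsion function, nonstandard growth, strong comparison principle.

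\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35R11, 35J92, 31B25, 35B51.
\end{abstract}

\section{Introduction}
The subject of this paper is the boundary behavior of nonnegative weak solutions of
\begin{equation}\label{P}
\cL u:=(-\Delta)^{s_1}_pu+(-\Delta)^{s_2}_qu=f\quad\text{in }\Om\cap B,\qquad u=0\quad\text{in }B\setminus\Om.\tag{$\mathcal P$}
\end{equation}
Here $B\subset\R^N$ is a ball, $\Om$ is any open set, $1<q\le p<\infty$, $s_1,s_2\in(0,1)$, $f\ge0$ is bounded, and
\[
(-\Delta)^s_pu(x)=2\,\mathrm{P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+ps}}\,dy .
\]
We ask at what rate $u$ vanishes on $\partial\Om$, and whether this rate is the same for all solutions. A positive answer to the second question is called a boundary Harnack principle.

For the local $p$-Laplacian in Lipschitz domains, this principle is a theorem of Lewis and Nystr\"om \cite{LN}. For the fractional Laplacian it was proved by Bogdan \cite{Bo} in Lipschitz domains and by Song and Wu \cite{SW} in general open sets. Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} removed the dependence of the constant on the set. They showed that a solution is comparable to the product of the torsion function and a weighted integral of the solution. Ros-Oton and Serra \cite{RS} treated operators in nondivergence form.

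For the fractional $p$-Laplacian in $C^{1,1}$ domains, solutions behave like $d^s$, where $d$ is the distance to the boundary. This is due to Iannizzotto, Mosconi and Squassina \cite{IMS,IMS2} and to Del Pezzo and Quaas \cite{DQ}. Nystr\"om \cite{Ny} has recently obtained boundary Harnack inequalities in Reifenberg flat domains. See also \cite{mixed} for an equation of mixed order in a Lipschitz epigraph. Strong comparison principles for the fractional $p$-Laplacian go back to Jarohs \cite{Ja}, and recent improvements are in \cite{BRS,LW,YZ}.

The boundary theory of \eqref{P} was begun by Giacomoni, Kumar and Sreenadh \cite{GKS}. For $2\le q\le p$, $s_2\le s_1$ and a $C^{1,1}$ domain, they bounded solutions above by $d^{\sg}$ for every $\sg<s_1$, and below by $d^{s_1}$ when $s_1\ne q's_2$. They also proved strong comparison principles under additional hypotheses on one of the two functions. Their results were extended in \cite{GKS2,GKS3}; for interior regularity see \cite{GL}. These boundary estimates come from barriers built out of $d$, which are not available in rough sets.

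Our first result, Theorem \ref{thmA}, holds for all parameters and all open sets. If $\tau_\la$ solves $\cL\tau_\la=\la$ in $\Om\cap B_r$ with zero exterior values, then
\[
\tau_{\La/C}\le u\le\tau_{C\La}\quad\text{in }B_{r/2},
\]
where $\La$ is an explicit weighted integral of $u$. For a homogeneous operator, $\tau_\la$ is a multiple of $\tau_1$, and this is the boundary Harnack principle in the form of \cite{BKK}. For $p\ne q$ it remains to compare $\tau_{\La/C}$ with $\tau_{C\La}$, and here a dichotomy appears. Attach to $(-\Delta)^s_p$ the two numbers $ps$ and $p's$. If one of our two operators has the larger value of both, it alone determines the boundary decay in every open set (Theorem \ref{thmB}). If each operator has the larger value of one of them, the equation has a scaling symmetry under which large and small solutions can move apart. We use it to construct Lipschitz domains in which two solutions with arbitrarily close data have an unbounded quotient (Theorem \ref{thmC}). The frequently studied case $s_1=s_2$, $p\neq q$ is always of the second kind.

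The main tool is Proposition \ref{local}. It says that a strict gap between $\cL u$ and $\cL v$ turns the inequality $u\le v+\e$ into $u\le v$ in a smaller ball. Its proof uses neither homogeneity nor regularity of $u$, $v$ or $\partial\Om$. The degenerate weights in the equation for $u-v$ are controlled by a Hardy type inequality that comes from the equation for $v$. The proposition is related in spirit to the almost positivity argument of De Silva and Savin \cite{DS}. The gap is produced by changing a function far away, a device used in \cite{Si,IMS,Ja}. The same proposition gives the strong comparison principle (Theorem \ref{thmD}). The cases that we leave open are listed in Remark \ref{open}.

\section{Preliminaries and main results}
\subsection{Notation}
We write $(p_1,p_2)=(p,q)$, $m'=m/(m-1)$, $[t]^{m-1}=|t|^{m-2}t$ and
\[
\sg_i=p_is_i,\quad \op=\max\{p,2\},\quad \up=\min\{q,2\},\quad \de u=u(x)-u(y),\quad d\mu_i=\frac{dx\,dy}{|x-y|^{N+\sg_i}} .
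\]
For weights $a=(a_1,a_2)$ we set
\begin{gather*}
\langle\cL_au,\varphi\rangle=\sum_{i}a_i\iint_{\R^{2N}}[\de u]^{p_i-1}\de\varphi\,d\mu_i,\qquad
\Theta_r(t)=\sum_ia_i\frac{t^{p_i-1}}{r^{\sg_i}},\\
\La(u;x_0,r)=\sum_ia_i\int_{\R^N}\frac{|u(y)|^{p_i-1}}{(r+|y-x_0|)^{N+\sg_i}}\,dy .
\end{gather*}
When no weights are mentioned, $a=(1,1)$ and $\cL_a=\cL$. The \emph{data} are $N,p,q,s_1,s_2$. Constants $c,C>0$ depend on the data and on the parameters indicated. Suprema and pointwise inequalities are understood almost everywhere.

\subsection{Function spaces}
Let $W=W^{s_1,p}(\R^N)\cap W^{s_2,q}(\R^N)$. For an open set $D$, let $W_0(D)$ be the closure of $C_c^\infty(D)$ in $W$. We shall often use that
\begin{equation}\label{ideal}
\varphi\in W,\quad w\in W_0(D),\quad 0\le\varphi\le|w|\quad\Longrightarrow\quad\varphi\in W_0(D).
\end{equation}
Indeed, if $w_n\in C_c^\infty(D)$ tend to $w$, then the functions $\min\{\varphi,|w_n|\}$ have compact support in $D$ and tend weakly to $\varphi$.

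For a bounded open set $U$, let $X(U)$ consist of the measurable $u:\R^N\to\R$ such that $u\in L^\infty(U)\cap W^{s_1,p}_{\rm loc}(U)\cap W^{s_2,q}_{\rm loc}(U)$ and $\La(u;0,1)<\infty$. Then $\langle\cL_au,\varphi\rangle$ is defined for all $\varphi\in W$ with compact support in $U$. An inequality for $\cL_au$ holds \emph{in} an open set $D\subset U$ if it holds when tested with nonnegative $\varphi\in C_c^\infty(D)$. By the approximation above, it then holds for all nonnegative $\varphi\in W_0(D)$ with compact support in $U$. We say that $u\in X(B)$ \emph{vanishes on} $B\setminus\Om$ if $\eta u\in W_0(\Om\cap B)$ for all $\eta\in C_c^\infty(B)$.

\begin{Definition}
For a bounded open set $D$ and $\la>0$, the \emph{torsion function} $\tau^D_\la$ is the unique solution in $W_0(D)$ of $\cL_a\tau=\la$ in $D$.
\end{Definition}
It exists by minimization. Testing with positive parts of differences shows that it is nonnegative and nondecreasing in $\la$ and in $D$.

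\subsection{Statements of main results}
\begin{Definition}
For $M\ge1$, the class $\mathcal S_M(\Om;x_0,r)$ consists of the functions $u\in X(B_{2r}(x_0))$, $u\not\equiv0$, which are nonnegative in $\R^N$, vanish on $B_{2r}(x_0)\setminus\Om$, and satisfy
\[
0\le\cL u\le M\La(u;x_0,r)\quad\text{in }\Om\cap B_{2r}(x_0).
\]
\end{Definition}
For solutions of \eqref{P} one may take $M=1$ if $f=0$, and some finite $M$ for any bounded $f\geq 0$.

\begin{Theorem}[Two-sided boundary estimate]\label{thmA}
There is $C=C(\text{data},M)$ such that, for every open set $\Om$, every ball $B_r(x_0)$ and every $u\in\mathcal S_M(\Om;x_0,r)$,
\[
\tau^D_{\La/C}\le u\le\tau^D_{C\La}\quad\text{in }B_{r/2}(x_0),\qquad\text{where } D=\Om\cap B_r(x_0),\quad\La=\La(u;x_0,r).
\]
In particular, two functions $u,v$ of this class satisfy $u\le v$ in $B_{r/2}(x_0)$ as soon as $\La(v;x_0,r)\ge C^2\La(u;x_0,r)$.
\end{Theorem}

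For $p=q$ this is a scale invariant boundary Harnack principle. To describe the general case, put
\[
\Gamma=(ps_1-qs_2)(p's_1-q's_2).
\]
When $\Gamma>0$, we call \emph{dominant} the operator $(-\Delta)^{s_i}_{p_i}$ with the larger $\sg_i$. We write $\cT^D$ for its torsion function, that is, the solution of $(-\Delta)^{s_i}_{p_i}\cT=1$ in $D$ which lies in the closure of $C_c^\infty(D)$ in $W^{s_i,p_i}(\R^N)$.

\begin{Theorem}[Boundary Harnack principle]\label{thmB}
Let $\Gamma>0$. There is $C=C(\text{data},M)$ such that, for every open set $\Om$, every $r\le1$ and every $u\in\mathcal S_M(\Om;x_0,r)$ with $1/M\le\La(u;x_0,r)\le M$,
\[
C^{-1}\cT^{D}\le u\le C\,\cT^{D}\quad\text{in }B_{r/2}(x_0),\qquad D=\Om\cap B_r(x_0).
\]
Hence any two such functions satisfy $u\le C^2v$ in $B_{r/2}(x_0)$.
\end{Theorem}

Since $q\le p$, the condition $\Gamma<0$ means that $q<p$, $ps_1>qs_2$ and $p's_1<q's_2$.

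\begin{Theorem}[Failure of the boundary Harnack principle]\label{thmC}
Let $\Gamma<0$, and assume that $s_2<s_1$ or $N>qs_2$. Put $\beta=(ps_1-qs_2)/(p-q)$, and fix $g\in C_c^\infty(\R^N\setminus\overline{B_3})$ with $0\le g\le1$, $g\not\equiv0$. There are an open set $\Om$ with $0\in\partial\Om$ and numbers $t_*,\e>0$ such that the solutions $u_t\in tg+W_0(\Om\cap B_3)$ of $\cL u_t=0$ in $\Om\cap B_3$ have the following properties.
\begin{itemize}
\item[(i)] If $0<t<t_*$, then $\sup_{B_r}u_t\le C_t\,r^{\beta+\e}$ for small $r$.
\item[(ii)] If $t$ is large, then $\sup_{B_r}u_t\ge c_t\,r^{\beta-\e}$ for small $r$.
\item[(iii)] If $0<t<t_*<t'$, then $u_{t'}/u_t$ is unbounded in $\Om\cap B_r$ for every $r\in(0,1)$.
\end{itemize}
If $s_2<s_1$ and $N\ge2$, or if $N>qs_2+1$, then $\Om$ can be taken to be the epigraph of a Lipschitz function.
\end{Theorem}

Our last result needs no H\"older continuity and no separate bound on either operator. It allows singular reactions such as $t^{-\gamma}$.

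\begin{Theorem}[Strong comparison principle]\label{thmD}
Let $\Om$ be open, $I$ an interval and $f:\Om\times I\to\R$ a Carath\'eodory function. Suppose that, for every ball $B\Subset\Om$, the functions $u,v$ belong to $X(B)$ and take their values on $B$ in a compact set $I_B\subset I$. Suppose also that $f$ is bounded on $B\times I_B$ and continuous in $t\in I_B$ uniformly in $x\in B$. If
\[
\cL u\le f(x,u),\quad \cL v\ge f(x,v)\quad\text{in }\Om,\qquad u\le v\quad\text{in }\R^N,
\]
then either $u=v$ in $\R^N$, or $\inf_K(v-u)>0$ for every $K\Subset\Om$.
\end{Theorem}

\begin{Remark}
Let $\Om$ be bounded. Theorem \ref{thmA}, applied to a single operator, shows that $\cT^{\Om\cap B_r(x_0)}$ and $\cT^\Om$ are comparable in $B_{r/2}(x_0)$. So for $\Gamma>0$, every two-sided boundary estimate for the torsion function of the fractional $p$-Laplacian carries over to \eqref{P}. For instance, in a $C^{1,1}$ domain \cite{IMS,DQ} give that $u$ is comparable to $d^{s_i}$, where $s_i$ is the order of the dominant operator.
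\end{Remark}

\begin{Remark}\label{open}
We do not decide whether quotients are bounded when $\Gamma=0$ and $p\neq q$, or when $\Gamma<0$, $s_1\le s_2$ and $N\le qs_2$. Theorems \ref{thmA} and \ref{thmD} do cover these cases. We make no claim about the continuity of quotients.
\end{Remark}

\section{Comparison results in arbitrary open sets}
\subsection{Auxiliary facts}
\emph{Scaling.} Let $\hat u(x)=u(x_0+rx)/t$ and $\hat a_i=a_it^{p_i-1}r^{-\sg_i}/\Theta_r(t)$. Then $\hat a_1+\hat a_2=1$ and
\begin{equation}\label{scale}
\cL_{\hat a}\hat u=\frac{(\cL_au)(x_0+r\,\cdot)}{\Theta_r(t)},\qquad \La(\hat u;0,1)=\frac{\La(u;x_0,r)}{\Theta_r(t)},
\end{equation}
where $\La(\hat u;0,1)$ is computed with the weights $\hat a$. No constant in this section depends on the weights.

\emph{Changing a function far away.} If $u,\tilde u\in X(U)$ coincide in $U$, then in $U$
\begin{equation}\label{mod}
\cL_a\tilde u-\cL_au=2\sum_ia_i\int_{\R^N\setminus U}\frac{[u(x)-\tilde u(y)]^{p_i-1}-[u(x)-u(y)]^{p_i-1}}{|x-y|^{N+\sg_i}}\,dy .
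\end{equation}
This follows by splitting the double integrals.

\emph{Elementary inequalities.} For $m\in\{p,q\}$ and $b,t\ge0$, let $g_m(b,t)=(b+t)^{m-2}t$ and $G_m(b,t)=t\,g_m(b,t)$. These functions are increasing and doubling in $t$. For real $b,t$, the number $[b+t]^{m-1}-[b]^{m-1}$ has the sign of $t$, and its modulus is comparable to $g_m(|b|,|t|)$. Moreover,
\begin{equation}\label{Gb}
G_m(b,t)\ge c(M)\,t^{\op},\qquad g_m(b,t)\le C(M)\,t^{\up-1}\qquad\text{for }0\le b,t\le M .
\end{equation}
We also use three standard facts; see \cite[Lemma 6.1]{DPV} and \cite[Lemmas 6.1 and 7.1]{Gi}.
\begin{itemize}
\item[(F1)] If $0<|A|<\infty$, then $\int_{\R^N\setminus A}|x-y|^{-N-\sg_i}dy\ge c|A|^{-\sg_i/N}$ for all $x$.
\item[(F2)] Let $\phi\ge0$ be bounded on an interval, $0<\vartheta<1$, and $\phi(t')\le\vartheta\phi(t)+Q|t-t'|^{-n}$ whenever $t<t'$. Then $\phi(t')\le C(\vartheta,n)Q|t-t'|^{-n}$ for the same pairs. The same is true with $t>t'$ throughout.
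\item[(F3)] Let $A_k\subset B_1$ and $|A_{k'}|\le Q(k'-k)^{-n}|A_k|^{1+\nu}$ for $0\le k<k'\le d$, where $n,\nu>0$. If $Q\le c(N,n,\nu)d^n$, then $|A_d|=0$.
\end{itemize}

\begin{Lemma}\label{tors}
If $D\subset B_1$, then $\tau^D_\la\le C(\la/a_i)^{1/(p_i-1)}$ for $i=1,2$. Likewise $\cT^D\le C$.
\end{Lemma}
\begin{proof}
Test with $\zeta=(\tau-k)_+$ and put $A_k=\{\tau>k\}$. By (F1), $ca_i|A_k|^{-\sg_i/N}\int\zeta^{p_i}\le\la\int\zeta$. H\"older's inequality gives
\[
(k'-k)|A_{k'}|\le\int\zeta\le C(\la/a_i)^{\frac1{p_i-1}}|A_k|^{1+\frac{\sg_i}{N(p_i-1)}},
\]
and (F3) applies.
\end{proof}

The next lemma is the pointwise form of our Hardy type inequality.

\begin{Lemma}\label{hardy}
Let $v\ge0$, $0\le\zeta\le H$ and $\varphi=(H-v)_+\zeta^2$. Put $\bar\zeta=\max\{\zeta(x),\zeta(y)\}$ and $\cN=\{(x,y):v(x)\le H,\ v(y)\le H\}$. For $m\in\{p,q\}$ and $\eta>0$,
\begin{gather}
[\de v]^{m-1}\de\varphi\le\Big(-\tfrac12|\de v|^m\bar\zeta^2+2H|\de v|^{m-1}\bar\zeta|\de\zeta|\Big)\chi_{\cN},\label{H1}\\
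H|\de v|^{m-1}\bar\zeta|\de\zeta|\le\eta|\de v|^m\bar\zeta^2+C(\eta)H^2G_m(|\de v|,|\de\zeta|).\label{H2}
\end{gather}
\end{Lemma}
\begin{proof}
Assume $v(x)\le v(y)$. If $v(y)>H$, then $\varphi(y)=0$ and the left side of \eqref{H1} is nonpositive. Otherwise \eqref{H1} follows from
\[
\de\varphi=|\de v|\,\frac{\zeta(x)^2+\zeta(y)^2}2+\frac{2H-v(x)-v(y)}2\,\de(\zeta^2).
\]
If $|\de\zeta|\le|\de v|$, then $G_m$ is comparable to $|\de v|^{m-2}|\de\zeta|^2$, and \eqref{H2} is Young's inequality. Otherwise $G_m$ is comparable to $|\de\zeta|^m$, and the left side of \eqref{H2} is at most $H^2|\de\zeta|^m$.
\end{proof}

Given functions $v$ and $z$, weights $a_i\ge0$ with $a_1+a_2=1$, and $k\ge0$, we write
\begin{equation}\label{Y}
\begin{gathered}
\zeta_k=(z-k)_+,\qquad A_k=\{z>k\},\\
\cE(k)=\sum_ia_i\iint G_{p_i}(|\de v|,|\de\zeta_k|)\,d\mu_i,\qquad Y(k)=\cE(k)+\int\zeta_k .
\end{gathered}
\end{equation}
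Both $\cE$ and $Y$ are nonincreasing. Suppose that $0\le v\le M$, $z\le M$ and $A_0\subset B_1$, and let $\sg_0=\min\{\sg_1,\sg_2\}$. Keeping only the pairs with exactly one point in the level set, we get from \eqref{Gb} and (F1) that
\begin{equation}\label{iso}
(k'-k)^{\op}|A_{k'}|\le C(M)\,|A_k|^{\sg_0/N}\,\cE\big(\tfrac{k+k'}2\big)\qquad\text{for }0\le k<k'.
\end{equation}

\begin{Lemma}\label{iter}
In this setting, let $Y(0)<\infty$, $0<d\le1$, $n,\nu>0$, and suppose that
\[
Y(k')\le\tfrac12Y(k)+Q\Big(\frac d{k'-k}\Big)^{n}|A_{k'}|\qquad\text{for }0\le k<k'\le d .
\]
If $Q\le c(M,n,\nu)\,d^{1+\nu}$, then $z\le d$.
\end{Lemma}
\begin{proof}
Fix $k<k'$ and put $T=d/(k'-k)\geq1$. Applying (F2) on $[k,k']$ gives $Y(\frac{k+k'}2)\le CQT^n|A_k|$. We have $(k'-k)|A_{k'}|\le2Y(\frac{k+k'}2)$. Together with \eqref{iso}, this yields
\[
|A_{k'}|\le C\frac Qd\,T^{n+\op}|A_k|\min\big\{1,\ d^{1-\op}|A_k|^{\sg_0/N}\big\}.
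\]
Use $\min\{1,t\}\le t^{\omega}$ with $\omega=\min\{1,\nu/(\op-1)\}$. We obtain $|A_{k'}|\le CQd^{-1-\nu}T^{n+\op}|A_k|^{1+\omega\sg_0/N}$, and (F3) applies.
\end{proof}

\subsection{A localized comparison principle}
For $u,v\in X(B_1)$, we say that an inequality holds \emph{on} $\{u>v\}$ if it holds when tested with any $\varphi\in W$ which has compact support in $B_1$ and satisfies $0\le\varphi\le C_\varphi(u-v)_+$ for some constant $C_\varphi$.

\begin{Proposition}\label{local}
For every $M\ge1$ there is $\e=\e(\text{data},M)\in(0,1)$ with the following property. Let $a_1+a_2=1$, and let $u,v\in X(B_1)$ satisfy $0\le v\le M$ and $u\le v+\e$ in $\R^N$. If
\[
\cL_av\ge-M\quad\text{and}\quad\cL_au\le\cL_av-\frac1M\qquad\text{on }\{u>v\},
\]
then $u\le v$ in $B_{1/2}$.
\end{Proposition}
\begin{proof}
Constants may depend on $M$. Put $\nu=(\up-1)/2$ and $n_1=\op/\nu$. Fix $x_0\in B_{1/2}$, and let $r_j=2^{-j-1}$, $B^j=B_{r_j}(x_0)$ and $h_j=2^{-jn_1}\e$. It suffices to prove that
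\begin{equation}\label{ind}
u-v\le h_j\quad\text{in }B^j\qquad\text{for all }j\ge0,
\end{equation}
since $x_0$ is arbitrary. This is true for $j=0$. Assume it for all indices up to $j$, and write $h=h_j$, $r=r_j$.

\emph{Step I: Truncation.} The function $\tilde u=\min\{u,v+h\}$ equals $u$ in $B^j$. For $y\notin B^j$, the induction hypothesis gives
\[
0\le u(y)-\tilde u(y)\le\e\min\{1,4|y-x_0|\}^{n_1}.
\]
Wherever $u>v$, both $u$ and $\tilde u$ lie in $[0,M+1]$. Let $|x-x_0|\le3r/4$ and $u(x)>v(x)$. By \eqref{Gb}, the right side of \eqref{mod} with $U=B^j$ is at most
\[
C\e^{2\nu}\sum_i\int_{\R^N}\frac{\min\{1,4|y|\}^{2\op}}{|y|^{N+\sg_i}}\,dy\le C\e^{2\nu}\le\frac1{2M},
\]
provided $\e$ is small.

Take $\psi:\R^N\to[0,1]$ with Lipschitz constant $4/r$, such that $\psi=0$ in $B^{j+1}$ and $\psi=1$ outside $B_{3r/4}(x_0)$. We use the notation \eqref{Y} with $z=\tilde u-v-h\psi$. Then $\zeta_k\in W$ vanishes outside $B_{3r/4}(x_0)$, $\zeta_k\le(u-v)_+$ and $Y(0)<\infty$. Hence
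\begin{equation}\label{test}
\langle\cL_a\tilde u-\cL_av,\zeta_k\rangle+\frac1{2M}\int\zeta_k\le0 .
\end{equation}

\emph{Step II: Energy estimate.} Let $w=\tilde u-v$. We claim that, for $m\in\{p,q\}$,
\[
\big([\de\tilde u]^{m-1}-[\de v]^{m-1}\big)\de\zeta_k\ge c\,G_m(|\de v|,|\de\zeta_k|)-C\,G_m(|\de v|,h|\de\psi|).
\]
If $|\de w|\ge h|\de\psi|$, then $\de w\,\de\zeta_k\ge0$ and $|\de\zeta_k|\le2|\de w|$. Otherwise $|\de w|$ and $|\de\zeta_k|$ are both at most $2h|\de\psi|$. The claim follows in either case. Next, for $\eta\in(0,1]$ and $b,t\ge0$,
\[
G_m(b,ht)\le\eta h^2b^m+C\eta^{-\op}h^{\up}t^m .
\]
For $m\le2$ this is clear from $G_m(b,ht)\le(ht)^m$. For $m>2$ it follows from $G_m(b,ht)\le Ch^2(b^{m-2}t^2+t^m)$ and Young's inequality. Only pairs with a point in $A_k$ contribute to \eqref{test}, and $\int|\de\psi|^{p_i}|x-y|^{-N-\sg_i}dy\le Cr^{-\op}$. Therefore
\begin{equation}\label{en}
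Y(k)\le C\eta h^2V(k)+C\eta^{-\op}h^{\up}r^{-\op}|A_k|,\qquad V(k):=\sum_ia_i\iint_{A_k\times\R^N}|\de v|^{p_i}d\mu_i .
\end{equation}

\emph{Step III: Conclusion.} Test $\cL_av\ge-M$ with $(M-v)\zeta_k^2$. Lemma \ref{hardy} with $H=M$ gives
\[
(k'-k)^2V(k')\le\sum_ia_i\iint|\de v|^{p_i}\bar\zeta_k^2\,d\mu_i\le CY(k)\qquad\text{for }k<k'.
\]
Let $d=h_{j+1}=2^{-n_1}h$ and $0\le k<k'\le d$. Use \eqref{en} at the level $k'$ with $\eta=c\,(k'-k)^2/h^2$, where $c$ is small. We find
\[
Y(k')\le\tfrac12Y(k)+Q\Big(\frac d{k'-k}\Big)^{2\op}|A_{k'}|,\qquad Q=C\,2^{j\op}d^{1+2\nu}.
\]
By the choice of $n_1$, $Qd^{-1-\nu}\le C\e^\nu$, with $C$ independent of $j$. For small $\e$, Lemma \ref{iter} gives $z\le d$. This is \eqref{ind} for $j+1$.
\end{proof}

\subsection{Boundary estimate and strong comparison principle}
\begin{Proposition}\label{upper}
Let $u\in X(B_{2r}(x_0))$ be nonnegative, $u\not\equiv0$, and let it vanish on $B_{2r}(x_0)\setminus\Om$. Suppose that $\cL_au\le F$ in $\Om\cap B_{2r}(x_0)$ for a constant $F\ge0$, and put $\la=\La(u;x_0,r)+F$. Then
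\begin{gather}
\Theta_r\Big(\sup_{B_{3r/2}(x_0)}u\Big)\le C\la,\label{bdd}\\
u\le\tau^{\Om\cap B_r(x_0)}_{C\la}\quad\text{in }B_{r/2}(x_0).\label{up}
\end{gather}
\end{Proposition}
\begin{proof}
By \eqref{ideal}, the inequality for $u$ may be tested with any $\varphi\in W$ of compact support in $B_{2r}(x_0)$ such that $0\le\varphi\le C_\varphi u$.

\emph{Step I.} We show that there are $c_0,\e>0$ such that, for $x_0=0$, $r=1$ and $a_1+a_2=1$,
\[
u\le1\text{ in }B_2\ \text{ and }\ \la\le c_0\quad\Longrightarrow\quad u\le1-\e\text{ in }B_{1/2}.
\]
Let $v\equiv1-\e$ with $\e\le1/2$. Let $\tilde u=u$ in $B_2$ and $\tilde u=v$ elsewhere. If $x\in B_1$ and $u(x)>v$, then $[u(x)-u(y)]^{m-1}\ge4^{1-m}-2u(y)^{m-1}$. So \eqref{mod} gives $\cL_a\tilde u\le-2c_1+C\e^{q-1}+C\la$ on $\{\tilde u>v\}$, where $c_1\in(0,1)$ depends only on the data. For small $\e$ and $c_0$, Proposition \ref{local} applies with $M=1/c_1$.

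\emph{Step II.} By \eqref{scale}, we may assume from now on that $x_0=0$, $r=1$, $a_1+a_2=1$ and $\la=1$. Put $S(\rho)=\sup_{B_\rho}u$. Let $3/2\le\rho<\rho'\le2$, $\ell=(\rho'-\rho)/2$ and $x\in B_\rho$. Then $\La(u;x,\ell)+F\le C\ell^{-N-\op}$, while $\Theta_\ell(t)\ge t^{q-1}$ for $t\ge1$. Thus Step I applies to $u(x+\ell\,\cdot)/t$ with $t=S(\rho')+C\ell^{-n}$, where $n=(N+\op)/(q-1)$. It gives
\[
S(\rho)\le(1-\e)S(\rho')+C(\rho'-\rho)^{-n}.
\]
By (F2), $S(3/2)\le C_0$. This proves \eqref{bdd}.

\emph{Step III.} Let $D=\Om\cap B_1$ and $\tilde u=u\chi_{B_{3/2}}$. Then $\tilde u\le C_0$, and $\cL_a\tilde u\le C_1$ in $D$ by \eqref{mod}. For $t\ge1$, let $v=t^{-1}\tau^D_{\Theta_1(t)}$, and let $\hat a$ be the weights in \eqref{scale}. Then
\[
\cL_{\hat a}v=1,\qquad\cL_{\hat a}(\tilde u/t)\le C_1t^{1-q}\qquad\text{in }D .
\]
By Lemma \ref{tors}, $0\le v\le C$, and clearly $\tilde u/t\le v+C_0/t$. For a large $t$ depending only on the data, Proposition \ref{local} gives $\tilde u/t\le v$ in $B_{1/2}$. Since $\Theta_1(t)\le t^{p-1}$, this proves \eqref{up}.
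\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmA}}: The upper bound is \eqref{up}. For the lower bound, we use \eqref{scale} to assume that $x_0=0$, $r=1$, $a_1+a_2=1$ and $\La=1$. By \eqref{bdd}, $u\le C(M)$ in $B_{3/2}$. So there is $\rho=\rho(\text{data},M)\le1/4$ such that, for every $x_1\in B_{1/2}$, the ball $B_{2\rho}(x_1)$ contributes at most $1/2$ to $\La(u;0,1)$.

Let $v=u\chi_{B_{2\rho}(x_1)}$ and $\tau=\tau^D_\la$ with $\la$ small. By Lemma \ref{tors}, $\tau\le\e_1:=C\la^{1/(p-1)}$. If $u(x)\le\e_1$, then
\[
u(x)^{m-1}-[u(x)-u(y)]^{m-1}\ge(u(y)/2)^{m-1}-\e_1^{m-1}.
\]
Also $|x-y|\le1+|y|$ for $x\in B_1$. Hence \eqref{mod} gives
\[
\cL_av\ge2^{1-p}-C\rho^{-\op}\e_1^{q-1}\ge\la+2^{-p}=\cL_a\tau+2^{-p}\qquad\text{on }\{\tau>v\}\cap B_\rho(x_1),
\]
if $\la$ is small enough. The test functions involved are bounded by multiples of $\tau$, so they belong to $W_0(D)$. Dilate $B_\rho(x_1)$ to $B_1$, using \eqref{scale} with $t=1$. If $\la=\la(\text{data},M)$ is small, Proposition \ref{local} yields $\tau\le u$ in $B_{\rho/2}(x_1)$. Since $x_1\in B_{1/2}$ is arbitrary, the theorem follows.\qed

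\medskip
\noindent\textbf{Proof of Theorem \ref{thmD}}: Suppose that $u\not\equiv v$, and let $x_0\in\Om$. Choose $B_{2r}(x_0)\Subset\Om$ so small that $u<v$ on a set of positive measure outside it. After scaling and adding a constant, we may assume that this ball is $B_2$, that $a_1+a_2=1$, and that $0\le u\le v\le M$ in $B_2$. For $w\in\{0,u,v\}$, the function
\[
T_w(x,t)=2\sum_ia_i\int_{\R^N\setminus B_2}\frac{[t-w(y)]^{p_i-1}}{|x-y|^{N+\sg_i}}\,dy
\]
is continuous on $\overline{B_1}\times[0,M+1]$, and $T_u-T_v\ge2\gamma$ there for some $\gamma>0$. Let $\tilde u=(u+\e)\chi_{B_2}$ and $\tilde v=v\chi_{B_2}$. By \eqref{mod}, we have in $B_1$
\[
\cL_a\tilde v\ge f(x,v)+T_0(x,v)-T_v(x,v),\qquad\cL_a\tilde u\le f(x,u)+T_0(x,u+\e)-T_u(x,u).
\]
In particular $\cL_a\tilde v$ is bounded below. Where $\tilde u>\tilde v$ we have $|u-v|<\e$. Therefore $\cL_a\tilde u\le\cL_a\tilde v-\gamma$ on $\{\tilde u>\tilde v\}$ for all small $\e$. Proposition \ref{local} gives $u+\e\le v$ in $B_{1/2}$ for some $\e>0$. A covering argument completes the proof.\qed

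\section{The case of a dominant operator}
In this section $\Gamma>0$. We write $(m,\sg,\mu)$ for the triple $(p_i,\sg_i,\mu_i)$ of the dominant operator, and $(l,\varsigma,\tilde\mu)$ for that of the other one. Thus
\[
\varsigma<\sg\qquad\text{and}\qquad\frac{\varsigma}{l-1}<\frac{\sg}{m-1}.
\]
These inequalities are used only through the following lemma.

\begin{Lemma}\label{kernel}
There is $\e=\e(\text{data})\in(0,1)$ with the following property. For all $M_1,\omega>0$ there are $C$ and an even function $J\ge0$ with $\int_{\R^N}J\le\omega$, such that
\begin{equation}\label{ker}
\frac{b^{l-1}}{|y|^{N+\varsigma}}\le C\,b^\e\min\{1,|y|\}^\e\,\frac{b^{m-1}}{|y|^{N+\sg}}+J(y)\qquad\text{for }0\le b\le M_1,\ y\ne0 .
\end{equation}
\end{Lemma}
\begin{proof}
For $|y|\ge R$, with $R$ large, put $J(y)=M_1^{l-1}|y|^{-N-\varsigma}$. Now let $|y|<R$. If $l>m$, take $\e\le\min\{l-m,\sg-\varsigma\}$ and $J(y)=0$. If $l\le m$, fix $\alpha$ strictly between $\varsigma/(l-1)$ and $\sg/(m-1)$, and a small $\eta>0$. When $b\le\eta|y|^\alpha$, the left side is at most $J(y):=\eta^{l-1}|y|^{\alpha(l-1)-\varsigma-N}$, which has a small integral over $B_R$. When $b>\eta|y|^\alpha$, it is bounded by the first term on the right, provided $\e(1+\alpha)\le\sg-\varsigma-\alpha(m-l)$. The last number is positive by the choice of $\alpha$.
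\end{proof}

Fix an open set $D\subset B_1$ and $M\ge1$. For $(a,\la)\in[0,1]\times[1/M,M]$, let $\tau_{a,\la}$ be the torsion function of $D$ with weight $1$ on the dominant operator and weight $a$ on the other. In particular $\tau_{0,1}=\cT^D$. By Lemma \ref{tors}, $\tau_{a,\la}\le M_1$ for some $M_1=M_1(\text{data},M)\geq1$.

The function $\tau_{0,\la}$ also belongs to $W_0(D)$. To see this, take an approximating sequence from $C^\infty_c(D)$ and truncate it between $0$ and $M_1$. Multiplying \eqref{ker} by $b$ shows that the new sequence is bounded in $W$.

\begin{Proposition}\label{double}
There is $\kappa=\kappa(\text{data},M)\in(0,1)$ such that $\tau_{a',\la'}\le2\tau_{a,\la}$ whenever $|a-a'|+|\la-\la'|\le\kappa$.
\end{Proposition}
\begin{proof}
Constants may depend on $M$. Let $\e$ be as in Lemma \ref{kernel}, and fix
\begin{gather*}
n=\frac{2\sg}\e,\qquad\nu=\frac{m-1}2,\qquad\e_0=\min\Big\{\frac\e2,\frac\nu{m+n}\Big\},\\
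K_j=2-2^{-j\e_0},\qquad\gamma=\frac{K_1^{m-1}-1}{3M}.
\end{gather*}
We use Lemma \ref{kernel} with $\omega=2^{-p-1}\gamma$, and assume $\kappa\le\gamma$.

Write $u=\tau_{a',\la'}$ and $v=\tau_{a,\la}$. For $K\in[1,2]$, let $z=u-Kv$. We use the notation \eqref{Y} with weight $1$ on the dominant operator and weight $0$ on the other. By \eqref{ideal}, $\zeta_k\in W_0(D)$.

\emph{Step I: Basic inequalities.} Test both equations with $\zeta_k$, and subtract $K^{m-1}$ times the equation for $v$ from the equation for $u$. We get
\begin{equation}\label{id}
\iint I\,d\mu+(K^{m-1}\la-\la')\int\zeta_k=\iint R\,d\tilde\mu,
\end{equation}
where
\[
I=\big([\de u]^{m-1}-[K\de v]^{m-1}\big)\de\zeta_k,\qquad R=\big(aK^{m-1}[\de v]^{l-1}-a'[\de u]^{l-1}\big)\de\zeta_k .
\]
Since $\de z\,\de\zeta_k\ge0$ and $|\de\zeta_k|\le|\de z|$,
\begin{gather}
I\ge c\,g_m(|\de v|,|\de z|)\,|\de\zeta_k|\ge c\,G_m(|\de v|,|\de\zeta_k|),\label{I}\\
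R\le|aK^{m-1}-a'K^{l-1}|\,|\de v|^{l-1}|\de\zeta_k|\le2^p|\de v|^{l-1}|\de\zeta_k| .\label{Rr}
\end{gather}
Put $P=|\de v|^{m-1+\e}\min\{1,|x-y|\}^\e|\de\zeta_k|$. By \eqref{ker},
\begin{equation}\label{split}
|\de v|^{l-1}|\de\zeta_k|\,d\tilde\mu\le CP\,d\mu+J(x-y)|\de\zeta_k|\,dx\,dy,\qquad\iint J(x-y)|\de\zeta_k|\le2\omega\int\zeta_k .
\end{equation}

Let $H>0$ be such that $z\le H$. Let $\cN$ be as in Lemma \ref{hardy}, and put
\[
V(k)=\iint_{\cN\cap(A_k\times\R^N)}|\de v|^m\,d\mu .
\]
We have $b^{m-1}t\le b^m+CG_m(b,t)$. Separating the pairs with $|x-y|\le\rho$ from the others gives, for $\rho\in(0,1]$,
\begin{equation}\label{near}
\iint_{\cN}P\,d\mu\le CH^\e\big(\cE(k)+\rho^\e V(k)+H^m\rho^{-\sg}|A_k|\big).
\end{equation}
Finally, test the equation for $v$ with $(H-v)_+\zeta_k^2$, and apply \eqref{H1} to both operators. In the term with exponent $l$, drop the negative part and use \eqref{split} together with $P\le C|\de v|^{m-1}|\de\zeta_k|$ and $\bar\zeta_k\le H$. Then \eqref{H2} yields
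\begin{equation}\label{V}
(k'-k)^2V(k')\le CH^2Y(k)\qquad\text{for }k<k'.
\end{equation}

\emph{Step II: Uniform closeness.} Take $K=1$ and $H=M_1$. The first inequality in \eqref{Rr} gives $R\le\kappa|\de v|^{l-1}|\de\zeta_k|$. Also $\int\zeta_k\le M_1|A_k|$. For small $\kappa$, \eqref{id}--\eqref{near} imply
\[
\cE(k')\le C\kappa\big(\rho^\e V(k')+\rho^{-\sg}|A_{k'}|\big).
\]
Let $0\le k<k'\le1$ and $\rho^\e=(k'-k)^2$. By \eqref{V}, and for small $\kappa$,
\[
\cE(k')\le\tfrac12\cE(k)+C\kappa(k'-k)^{-n}|A_k|.
\]
Now (F2) and \eqref{iso} give $|A_{k'}|\le C\kappa(k'-k)^{-n-\op}|A_k|^{1+\sg_0/N}$. By (F3), $u-v\le C\kappa^{1/(n+\op)}$. The roles of $u$ and $v$ can be exchanged, so
\begin{equation}\label{close}
|u-v|\le h_0:=C\kappa^{1/(n+\op)} .
\end{equation}

\emph{Step III: Trading the additive error for a factor.} Let $h_j=2^{-j}h_0$. We prove by induction that
\begin{equation}\label{ind2}
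u\le K_jv+h_j\qquad\text{for all }j\ge0 .
\end{equation}
Letting $j\to\infty$ then proves the proposition. The case $j=0$ is \eqref{close}. Assume \eqref{ind2} for all indices up to $j$, and take $K=K_{j+1}$.

Put $c_0=1-2^{-\e_0}$. Fix $L\ge2/c_0$ so large that $(1+4/L)^{l-1}\le K_1^{m-1}$. Let $H_i=L2^{i\e_0}h_i$, which is a decreasing sequence, and let $H=H_j$. For $i\le j$ we have $z\le h_i-c_02^{-i\e_0}v$. Consequently $z\le H$, $v\le H/2$ on $A_0$, and
\begin{equation}\label{hist}
z\le-\tfrac12c_02^{-i\e_0}v\quad\text{on }\{v>H_i\},\qquad 0\le i\le j .
\end{equation}

Consider a pair outside $\cN$ with $\de\zeta_k\ne0$. By symmetry we may assume $v(y)>H$, so that $y\notin A_0$ and $x\in A_k$. Then $b:=v(y)-v(x)\ge v(y)/2$. There are two cases.
\begin{itemize}
\item[(a)] $v(y)>H_0$. By \eqref{close}, $u(y)-u(x)\le b+2h_0\le(1+4/L)b$. Hence
\[
R\le(a'-a)K^{m-1}b^{l-1}|\de\zeta_k|\le2^p\kappa\,b^{l-1}|\de\zeta_k|.
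\]
By \eqref{hist} with $i=0$ and \eqref{I}, we have $I\ge c\,b^{m-1}|\de\zeta_k|$. So $\kappa P\le C\kappa I$.
\item[(b)] $H_i<v(y)\le H_{i-1}$ for some $1\le i\le j$. By \eqref{hist} and \eqref{I}, $I\ge c\,2^{-i\e_0}b^{m-1}|\de\zeta_k|$. Since $\e_0\le\e(1-\e_0)$, we have $b^\e\le H_{i-1}^\e\le2H_0^\e2^{-i\e_0}$. So $P\le CH_0^\e I$.
\end{itemize}
We insert \eqref{Rr} and \eqref{split} in \eqref{id}, using the better bound for $R$ in case (a). If $\kappa$ is small, then so is $H_0$. The terms with $P$ outside $\cN$ are then absorbed by $\frac12\iint I\,d\mu$. The terms with $J$ add up to at most $\gamma\int\zeta_k$, whereas $K^{m-1}\la-\la'\ge2\gamma$. On $\cN$ we use \eqref{near} and absorb $CH^\e\cE(k)$. The result is
\[
Y(k)\le C\rho^\e V(k)+CH^m\rho^{-\sg}|A_k|\qquad\text{for }k\ge0,\ \rho\in(0,1].
\]
Let $d=h_{j+1}$, so that $H=2L\,2^{j\e_0}d$, and let $0\le k<k'\le d$. Apply the last inequality at the level $k'$ with $\rho^\e=c\,(k'-k)^2/H^2$, where $c$ is small. By \eqref{V},
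\[
Y(k')\le\tfrac12Y(k)+Q\Big(\frac d{k'-k}\Big)^n|A_{k'}|,\qquad Q=C\,2^{j\e_0(m+n)}d^{1+2\nu}.
\]
By the choice of $\e_0$, $Qd^{-1-\nu}\le Ch_0^\nu$, with $C$ independent of $j$. For small $\kappa$, Lemma \ref{iter} gives $z\le h_{j+1}$. This is \eqref{ind2} for $j+1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmB}}: We may assume $x_0=0$, so that $D\subset B_1$. By Theorem \ref{thmA}, there is $M'=M'(\text{data},M)\geq 1$ such that $\tau_{1,1/M'}\le u\le\tau_{1,M'}$ in $B_{r/2}$. Any two points of $[0,1]\times[1/M',M']$ can be joined by a bounded number of steps of size $\kappa$. By Proposition \ref{double}, both torsion functions are therefore comparable to $\tau_{0,1}=\cT^D$.\qed

\section{The case of competing operators}
In this section $\Gamma<0$. Then $0<\beta<p's_1<q's_2$, and
\[
\theta:=\sg_1-(p-1)\beta=\sg_2-(q-1)\beta\in(0,\sg_2).
\]
The map $u\mapsto\rho^{-\beta}u(\rho\,\cdot)$ preserves the equation $\cL u=0$. We construct a self-similar set on which this map shrinks small solutions and enlarges large ones. We distinguish two cases.
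\begin{itemize}
\item[] \emph{Case I}: $s_2<s_1$. We put $\xi(x)=x_1$.
\item[] \emph{Case II}: $s_1\le s_2$ and $N>\sg_2$. We put $\xi(x)=|(x_1,\dots,x_n)|$, where $n=N-1$ if $N-1>\sg_2$, and $n=N$ otherwise.
\end{itemize}
The barriers will be powers of $\xi$. The next lemma is obtained by known computations, see \cite{FS} and \cite[Lemma 3.1]{IMS}. We include the proof.

\begin{Lemma}\label{power}
Let $s\in(0,1)$, $m>1$, $\sg=ms$, $0<\gamma<m's$ and $w=\xi_+^\gamma$. The following inequalities hold weakly in $\{\xi>0\}$.
\begin{itemize}
\item[(i)] In Case I, $(-\Delta)^s_mw\le0$ if $\gamma\ge s$, and $(-\Delta)^s_mw\ge c\,\xi^{\gamma(m-1)-\sg}$ with $c>0$ if $\gamma<s$.
\item[(ii)] In Case II, $(-\Delta)^s_mw\le0$ if $\gamma(m-1)\ge\sg-n$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $0\le\varphi\in C_c^\infty(\{\xi>0\})$. From the double integral in the weak formulation, remove the symmetric set of pairs with $\xi(x),\xi(y)>0$ and $|\log(\xi(y)/\xi(x))|<\eta$. By dominated convergence, the full integral is recovered as $\eta\to0$. After integrating out the components of $y$ on which $\xi$ does not depend, what remains is a fixed positive multiple of $\mathcal I_\eta(\gamma)\int\varphi\,\xi^{\gamma(m-1)-\sg}dx$, with a number $\mathcal I_\eta(\gamma)$ that we now compute.

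In Case II, with a unit vector $e\in\R^n$,
\[
\mathcal I_\eta(\gamma)=\int_{|\log|y||>\eta}\frac{[1-|y|^\gamma]^{m-1}}{|e-y|^{n+\sg}}\,dy
=\int_{\log|y|>\eta}\frac{(|y|^\gamma-1)^{m-1}\big(|y|^{\sg-n-\gamma(m-1)}-1\big)}{|e-y|^{n+\sg}}\,dy .
\]
The second equality comes from the inversion $y\mapsto y/|y|^2$ in the inner ball. This proves (ii).

In Case I, $\mathcal I_\eta(\gamma)$ is the integral of $[1-t_+^\gamma]^{m-1}|1-t|^{-1-\sg}$ over $\R\setminus(e^{-\eta},e^\eta)$. The same inversion gives
\[
\mathcal I_\eta(s)=\frac1\sg+\int_{e^\eta}^\infty\frac{(t^s-1)^{m-1}(t^{s-1}-1)}{(t-1)^{1+\sg}}\,dt=\frac{(e^{s\eta}-1)^m}{\sg(e^\eta-1)^{\sg}}\longrightarrow0\quad\text{as }\eta\to0 .
\]
If $\gamma\ge s$, then $1-t_+^\gamma\le\frac\gamma s(1-t_+^s)$, so $\limsup\mathcal I_\eta(\gamma)\le0$. If $\gamma<s$, the reverse inequality holds, and the half-line $t<0$ gives $\liminf\mathcal I_\eta(\gamma)\ge(1-(\gamma/s)^{m-1})/\sg$. This proves (i).
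\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmC}}:
\emph{Step I: The exponents.} We choose $\gamma\in(0,p's_1)$ and $e_-$ such that $\xi_+^\gamma$ is a subsolution for both operators in $\{\xi>0\}$, and
\begin{equation}\label{exps}
\theta<e_-<e_+:=\sg_1-\gamma(p-1).
\end{equation}
In Case I, take $\gamma=s_1$, so that $e_+=s_1$. Take $e_-=\sg_2-\gamma_-(q-1)$, with $\gamma_-\in(0,s_2)$ so close to $s_2$ that $e_-<s_1$. Since $\beta>s_2$ in this case, we have $\theta<e_-$. In Case II, take $e_-=\sg_2$, and choose $\gamma$ such that $\sg_2<e_+<\min\{\sg_1,n\}$. In both cases Lemma \ref{power} applies to both operators, because $\gamma<p's_1<q's_2$.

\emph{Step II: The set.} Let $0<8\rho\le\alpha\le1/4$. These two numbers will be chosen in Step IV, and until then the constants $c,C$ do not depend on them. If $\xi$ depends on $x_N$, we put
\[
\Om=\bigcup_{j\in\mathbb Z}\rho^j\{2\rho<\xi<\alpha\}.
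\]
Otherwise we are in the situation of the last sentence of the theorem, and we put $\Om=\{x_N>\Phi(\xi(x))\}$ with the following Lipschitz function $\Phi$. For $t\le0$, let $\Phi(t)=|t|/\rho$. On $[\rho,1]$, let $\Phi$ be continuous and piecewise affine, with $\Phi(\rho)=\rho$, $\Phi=-1$ on $[2\rho,\alpha]$ and $\Phi=1$ on $[2\alpha,1]$. Extend it to all $t>0$ by $\Phi(\rho t)=\rho\Phi(t)$. For either definition, $0\in\partial\Om$, $\rho\Om=\Om$, and $D=\Om\cap B_1$ satisfies
\begin{equation}\label{geo}
B_\alpha\cap\{\xi>2\rho\}\subset D\subset\{-\rho<\xi<2\alpha\}.
\end{equation}

\emph{Step III: The torsion functions.} Write $\tau_\la=\tau_\la^D$ and $E=B_{4\rho}\cap\{\xi>3\rho\}$. We claim that
\begin{align}
\tau_\la^{p-1}&\ge c\la\rho^{\sg_1}(\alpha/\rho)^{e_+}\quad\text{on }E&&\text{for large }\la,\label{T+}\\
\La(\tau_\la;0,\rho)&\le C\la(\alpha/\rho)^{e_-}&&\text{for small }\la.\label{T-}
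\end{align}
How large or small $\la$ must be depends on $\alpha$ and $\rho$.

Let $w=\alpha^{-\gamma}(\xi_+^\gamma-(2\rho)^\gamma)_+$. This function is locally Lipschitz and vanishes outside $\{\xi>2\rho\}$. Taking the positive part only raises the values outside this set, so $\cL(tw)\le0$ in $\{\xi>2\rho\}$ for every $t>0$. Also $\La(tw;0,\alpha)\le C\Theta_\alpha(t)$. By \eqref{up} and \eqref{geo},
\[
tw\le\tau_{C\Theta_\alpha(t)}\quad\text{in }B_{\alpha/2}.
\]
For large $\la$, the choice $t^{p-1}=c\la\alpha^{\sg_1}$ gives $C\Theta_\alpha(t)\le\la$. Since $w\ge c(\rho/\alpha)^\gamma$ on $E\subset B_{\alpha/2}$, we obtain \eqref{T+}.

To prove \eqref{T-}, we find a number $S$ such that
\begin{equation}\label{S}
\La(\tau_\la;0,\rho)\le C\Theta_\rho(S),\qquad S^{q-1}\rho^{-\sg_2}\le C\la(\alpha/\rho)^{e_-}.
\end{equation}
This is enough. Indeed, for small $\la$ we have $S\le\rho^\beta$, and then $\Theta_\rho(S)\le2S^{q-1}\rho^{-\sg_2}$.

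In Case I, let $\bar w=t(\xi+2\rho)_+^{\gamma_-}$, which is smooth near $\overline D$. By Lemma \ref{power} and \eqref{geo}, $\cL\bar w\ge c\,t^{q-1}\alpha^{-e_-}$ in $D$. Take $t^{q-1}=\la\alpha^{e_-}/c$. Testing with $(\tau_\la-\bar w)_+$ shows that $\tau_\la\le\bar w$. Hence \eqref{S} holds with $S=t\rho^{\gamma_-}$.

In Case II, let $S=\sup\tau_\la$. By \eqref{geo}, $\La(\tau_\la;x,r)\le C(\alpha/r)^n\Theta_r(S)$ for all $x$ and $r$. Applying \eqref{bdd} at every center, we get
\[
\Theta_r(S)\le C(\alpha/r)^n\Theta_r(S)+C\la .
\]
Take $r$ to be a large fixed multiple of $\alpha$. Then $S^{q-1}\le C\la\alpha^{\sg_2}$, and \eqref{S} follows.

\emph{Step IV: Iteration.} Let $\mathcal H$ be the set of those $u\in\mathcal S_1(\Om;0,1)$ which solve $\cL u=0$ in $\Om\cap B_2$. Put
\[
\ell(u)=\La(u;0,1),\qquad\cR u=\rho^{-\beta}u(\rho\,\cdot).
\]
Then $\cR$ maps $\mathcal H$ into itself, and $\ell(\cR u)=\rho^\theta\La(u;0,\rho)$. By Theorem \ref{thmA}, $\tau_{\ell(u)/C}\le u\le\tau_{C\ell(u)}$ in $B_{1/2}$, with $C$ independent of $\Om$. The complement of $B_{1/2}$ contributes at most $C\ell(u)$ to $\La(u;0,\rho)$. Since $|E|=c\rho^N$, Step III provides $\ell_-,\ell_+>0$ such that
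\begin{align*}
\ell(\cR u)&\le C\rho^\theta(\alpha/\rho)^{e_-}\ell(u)&&\text{if }\ell(u)\le\ell_-,\\
\ell(\cR u)&\ge c\rho^\theta(\alpha/\rho)^{e_+}\ell(u)&&\text{if }\ell(u)\ge\ell_+ .
\end{align*}
Define $\alpha$ by $\alpha/\rho=\rho^{-2\theta/(e_-+e_+)}$, and let $\rho\to0$. By \eqref{exps}, $\alpha\to0$ and $\alpha/\rho\to\infty$. Moreover, the first factor above tends to $0$ and the second to $\infty$. We fix $\rho$ so small that $8\rho\le\alpha\le1/4$ and
\begin{equation}\label{dyn}
\ell(\cR u)\le\tfrac12\ell(u)\quad\text{if }\ell(u)\le\ell_-,\qquad\ell(\cR u)\ge2\ell(u)\quad\text{if }\ell(u)\ge\ell_+ .
\end{equation}
Define $\e>0$ by $\rho^\e=2^{-1/(p-1)}$.

\emph{Step V: Conclusion.} The functions $u_t$ exist by minimization. By comparison, they satisfy $0\le u_t\le t$ and are nondecreasing in $t$. They belong to $\mathcal H$, and they are positive in $\Om\cap B_3$ by Theorem \ref{thmD}. Clearly $\ell(u_t)\to0$ as $t\to0$, and $\ell(u_t)\to\infty$ as $t\to\infty$. By \eqref{dyn},
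\[
t_*:=\sup\{t>0:\ \ell(\cR^ju_t)\to0\text{ as }j\to\infty\}
\]
is positive and finite.

If $t<t_*$, then $\ell(\cR^ju_t)\to0$ by monotonicity, and so $\ell(\cR^ju_t)\le C_t2^{-j}$ by \eqref{dyn}. Now \eqref{bdd} gives $u_t\le C_t\rho^{j(\beta+\e)}$ in $B_{\rho^j}$. This proves (i).

If $\ell(u_t)\ge\ell_+$, then $\ell(\cR^ju_t)\ge2^j\ell_+$. Theorem \ref{thmA} and \eqref{T+} give $u_t\ge c_t\rho^{j(\beta-\e)}$ on $\rho^jE$. This proves (ii).

Finally, let $t<t_*<t'$, and suppose that $u_{t'}\le Cu_t$ near $0$. Then
\[
\ell(\cR^ju_{t'})=\rho^{j\theta}\La(u_{t'};0,\rho^j)\le C\ell(\cR^ju_t)+C\rho^{j\theta}\longrightarrow0 .
\]
This contradicts $t'>t_*$, and (iii) follows.\qed

\end{document}
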